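\documentclass[12pt,aps,prb,preprint]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Clock Rates on a Moving Sea in General Relativity: A Socratic Dialog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clocks carried by the surface of a stationary, rigidly rotating fluid share one rate. We derive the law that replaces this statement when the fluid moves arbitrarily, with no symmetry and no weak-field approximation. The difference between two floating clocks is exactly a vorticity-weighted count of the turns that the rest of the surface has made about them, plus a term that does not accumulate. We deduce a sharp bound on the difference, and conditions under which clocks on a time-dependent sea share one mean rate. For steady seas with vorticity on a dense set we find a necessary and sufficient condition. The results emerge in a dialog between a lecturer, Noor, and a student, Ari. The proofs are in the appendices.
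\end{abstract}

\maketitle

\section{Setting the Scene}

Noor has lent Ari a copy of Drake's dialog,\cite{drake} which explains why a clock on the equator does not lose 100 nanoseconds a day against a clock at the pole. The sea settles on a level surface of the effective potential, and that same potential sets the rate of a clock. Ari read the paper during a weekend of sailing. On Monday morning Ari is waiting outside Noor's office, sunburnt and unconvinced.

\section{The Dialog}

\begin{itemize}
\item[Ari:] The argument needs the sea to stand still in the rotating frame. The sea I was on had tides and currents. Suppose I cover a fluid planet with buoys, put a clock in each, and let them drift. Do they keep the same time? What I found in the library was discouraging.
\begin{enumerate}
\item Drake's conclusion is exact in general relativity when the body is stationary and rotates rigidly. This goes back to Boyer,\cite{boyer} and it underlies the relativistic geoids of Kopeikin \emph{et al.}\cite{kmk} and Philipp \emph{et al.}\cite{philipp} The latter point out that constant redshifts throughout a family of observers force stationarity.
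\item Oltean \emph{et al.}\cite{oltean16,oltean17} define a geoid in a time-dependent spacetime by asking that plumb lines be normal to it and that it not expand. They find that shear produces a redshift between neighbours. They conclude that, without stationarity, this geoid is in general not a surface of equal clock rates.
\item Tidal corrections for clocks on the ground are computed as small perturbations.\cite{voigt}
\end{enumerate}
So is anything left of the result once the sea moves?

\item[Noor:] A redshift compares two clocks at one moment. Clocks also keep running totals, so let us ask whether the totals drift apart. Can you describe your buoys without assuming anything about the metric?

\item[Ari:] Their worldlines fill a timelike tube $\mathcal B$. I put smooth coordinates $(t,n)$ on it, where $t\ge0$ increases along the worldlines and $n$ lies on a unit sphere $S^2$, my map of the planet. The buoy that starts at $z$ is at $\varphi_t(z)$ at time $t$. I call the velocity field of the buoys on the map $V_t$, their four-velocity $u$, and the proper time logged by buoy $z$ from $t=0$ to $t=T$ I call $\tau_T(z)$. The largest disagreement is
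\[
D_T=\max_{x,y}\,|\tau_T(y)-\tau_T(x)| .
\]
The clocks \emph{share a mean rate} if $D_T/T\to0$.

\item[Noor:] Good. We take all fields to be smooth, and we measure all lengths and norms on the map. What does Euler's equation say at the surface of a perfect fluid?

\item[Ari:] The pressure is constant on $\mathcal B$, so there the acceleration obeys $(\rho+p/c^2)a_\mu=-\nabla_\mu p$. That means
\begin{equation}\label{eq:plumb}
a^\mu \text{ is normal to } \mathcal B .
\end{equation}
This is the plumb-line condition again.

\item[Noor:] It is the only dynamics we shall use, so our results will also hold for the geoids of Oltean \emph{et al.} Let $\lambda_t$ be the restriction of the one-form $u_\mu dx^\mu/c^2$ to the slice of $\mathcal B$ at time $t$. For slow motion it is $\vec v\cdot d\vec x/c^2$. Assume that $|\lambda_t|\le L$ at all times, which amounts to a bound on the size and speed of the surface. Condition~\eqref{eq:plumb} gives (\textsl{see Appendix~\ref{app:identity}})
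\begin{equation}\label{eq:weber}
d\tau_T=\lambda_0-\varphi_T^*\lambda_T .
\end{equation}
This much is known. It is the relativistic form of Weber's transformation,\cite{weber} and its time derivative is Eq.~(4.2) of Ref.~\onlinecite{oltean16}. What can you get from it?

\item[Ari:] Its exterior derivative says that the vorticity two-form $\omega=d\lambda_0$ is carried by the buoys, which is Kelvin's theorem. If I integrate it along an arc instead, I get
\begin{equation}\label{eq:stretch}
D_T\le\pi L(1+\Lambda_T),
\end{equation}
where $\Lambda_T$ is the largest factor by which $\varphi_T$ stretches a length. But stirring can stretch lengths exponentially, and then this tells me nothing.

\item[Noor:] Then stretching is the wrong thing to measure. Suppose buoys $x$ and $y$ sit at the two poles. What is the simplest record you could keep of a third buoy $z$?

\item[Ari:] The number of turns it has made in longitude.

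\item[Noor:] We can keep that record for any pair $x\ne y$. Regard the map as the Riemann sphere. Choose M\"obius transformations $M_t$, smooth in $t$, that send $\varphi_t(x)$ to $0$ and $\varphi_t(y)$ to $\infty$. Call $\theta_t=\arg M_t$ the longitude, and follow it continuously along the path of $z$:
\begin{equation}\label{eq:N}
N_T(z)=\frac1{2\pi}\int_0^T\frac{d}{dt}\,\theta_t\bigl(\varphi_t(z)\bigr)\,dt .
\end{equation}

\item[Ari:] You have not said where longitude zero is. Another choice would add the same constant to every $N_T(z)$. (\textsl{Pauses.}) But $\int\omega=0$ by Stokes' theorem, so the constant drops out of $\int N_T\,\omega$. And that integral is a time!

\item[Noor:] It is the time you are looking for. \textsl{Noor writes on the board.}

\begin{theorem}\label{thm:identity}
In any spacetime, if Eq.~\eqref{eq:plumb} holds, then for all buoys $x\ne y$ and all $T$,
\begin{equation}\label{eq:main}
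\tau_T(y)-\tau_T(x)=\int_{S^2}N_T\,\omega+\Psi_T-\Psi_0,
\qquad
\Psi_t=\frac1{2\pi}\int_{S^2}d\theta_t\wedge\lambda_t .
\end{equation}
Moreover $|\Psi_t|\le\pi L$, and $\Psi_t$ is unchanged if a divergence-free one-form is subtracted from $\lambda_t$.
\end{theorem}

\item[Ari:] Let me test it. For a stationary, rigidly rotating body I can use a co-rotating map. Then $N_T=0$ and $\Psi_T=\Psi_0$, so the clocks agree exactly. That is Drake's result in Boyer's form. In general $\Psi$ stays bounded however violent the stirring, so only the winding can make the clocks drift apart. Has anyone seen a formula like this before?

\item[Noor:] It has relatives in the theory of area-preserving maps, where a function obeying an equation like Eq.~\eqref{eq:weber} is called an action. Fathi expressed the average action of a map of the disk as an average winding number, and Gambaudo, Ghys and Shelukhin gave other proofs.\cite{fathi} Wang expressed action differences between fixed points by linking numbers.\cite{wang} Bechara Senior related action to winding along individual orbits in the disk.\cite{bechara} The idea of trading action for winding is theirs. Our version holds on a closed surface, for a two-form that changes sign, and it has an explicit remainder. I know of no earlier use of the idea for clocks.

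Now let us estimate the integral. The weight $\omega$ has positive and negative parts of equal size,
\[
\sigma=\tfrac12\int_{S^2}|\omega| .
\]
What is $\sigma$ for the Earth, if rotation dominates the vorticity?

\item[Ari:] Then $\omega$ is positive in the northern hemisphere, and $\sigma$ is the integral of $\lambda$ around the equator. With $\Omega=7.292\times10^{-5}\,$s$^{-1}$ and $R=6378\,$km,
\[
\sigma=2\pi\Omega R^2/c^2\approx207\ \text{ns}.
\]
That is the Sagnac correction for a circuit of the equator.

\item[Noor:] So call $\sigma$ the Sagnac time. Call $w_T=\sup N_T-\inf N_T$ the \emph{twist} of the sea about $x$ and $y$. Let $f$ be the largest value of $|\omega|$ per unit area of the map. Where it is needed, let $K$ be a bound on $|\nabla V_t|$ for all $t$. Appendices~\ref{app:bounds} and~\ref{app:example} prove the following.

\begin{theorem}\label{thm:bounds}
Assume Eq.~\eqref{eq:plumb} and $|\lambda_t|\le L$.

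(a) For every pair of buoys,
\begin{equation}\label{eq:twist}
|\tau_T(y)-\tau_T(x)|\le\sigma\,w_T+2\pi L .
\end{equation}
The coefficient $\sigma$ cannot be replaced by $\kappa\sigma$ for any $\kappa<1$.

(b) Suppose that at time $T$ every buoy is within an angle $\delta<\pi/8$ of the place to which some one rotation of the map would have taken it. Then, whatever the buoys did in between,
\begin{equation}\label{eq:excursion}
D_T\le2\pi L+\frac{2\sigma}{\pi}+64\,fK\delta^2\,T .
\end{equation}
The order $fK\delta^2$ of the drift rate is attained.

(c) The clocks share a mean rate in each of these cases: (i) $\omega=0$; (ii) $\Lambda_T/T\to0$; (iii) $K$ is finite, and the maps $\varphi_t$ and their inverses are equicontinuous. They need not share one if $\Lambda_T$ grows linearly.
\end{theorem}

\item[Ari:] So two of my clocks can disagree by at most 207~ns for each turn of twist, plus the remainder. In the remainder I may discard the Earth's rotation, since it is divergence-free, and currents of $1\,$m/s then leave about half a nanosecond. To build up 100~ns a day, the sea would have to twist by about half a turn every day.

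\item[Noor:] Yes. Part (b) says that sloshing matters only at second order in its amplitude. For $K=10^{-5}\,$s$^{-1}$ and excursions of a kilometre, it limits the fractional difference of mean rates to about $10^{-18}$. Part (c) needs no smallness at all. In case (iii), the tides may be as large and irregular as you like, provided that close buoys stay close and distant buoys stay apart.

\item[Ari:] Doesn't that contradict the redshift that Oltean \emph{et al.} found?

\item[Noor:] What happens when you integrate the ratio of emitted to received frequency over the sender's proper time?

\item[Ari:] I get the receiver's proper time between the first and last signals. Suppose that signals take a bounded time to arrive, and that $d\tau/dt$ stays between two positive constants. Then this is the receiver's $\tau_T$, up to a bounded error. So when the clocks share a mean rate, the average frequency ratio tends to one. The redshift is there, but it averages to zero.

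\item[Noor:] Try it on a Dedekind ellipsoid,\cite{chandra} a Newtonian figure that stands still while its fluid circulates inside it.

\item[Ari:] A surface particle moves horizontally on $(X,Y)=s(a_1\cos\nu t,\,a_2\sin\nu t)$, where $s$ depends on its height. Euler's equation makes $\Phi-\frac12\nu^2(X^2+Y^2)$ constant on the surface, where $\Phi$ is the gravitational potential. So to order $c^{-2}$,
\[
\frac{d\tau}{dt}=1+\frac{\Phi-v^2/2}{c^2}
=\text{const}+\frac{\nu^2s^2(a_1^2-a_2^2)}{2c^2}\cos2\nu t .
\]
The rates differ from buoy to buoy, but the mean rates are equal. Rigid rotation was never necessary! What is?

\item[Noor:] For steady seas I can tell you exactly. Call a sea \emph{steady} if $V$, $\lambda$ and $d\tau/dt$, regarded as fields on the map, do not depend on $t$. No axis of symmetry is assumed. Appendix~\ref{app:steady} proves this.

\begin{theorem}\label{thm:steady}
Let a steady sea satisfy Eq.~\eqref{eq:plumb}, with $\omega\neq0$ on a dense set. Its clocks share a mean rate if and only if there is a time $P>0$ after which every buoy is back at its starting point.
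\end{theorem}

Before you go, note the limits of what we have done. The statements about long times assume that the flow stays smooth. For unsteady seas, Eq.~\eqref{eq:main} is an exact test for a common mean rate, but we have not classified the flows that pass it. Finally, a real ocean has coasts, wind and friction. Each adds a term to Eq.~\eqref{eq:main}, and you will find those terms at the end of Appendix~\ref{app:identity}.
\end{itemize}

\textsl{Ari walks back to the harbour, watching two patches of foam circle each other behind a pier. Noor leaves Eq.~\eqref{eq:main} on the board for the afternoon class.}

\newpage
\appendix

\section{\label{app:identity}The Exact Difference between Two Clocks}

Use $(t,z)$ as coordinates on $\mathcal B$, so that each buoy keeps its label. A dot denotes $\partial_t$ at fixed $z$, and $d$ acts on $z$ only. The signature is $(-+++)$ and $u^\mu u_\mu=-c^2$. Put $\ell=\dot\tau_t$ and $\mu_t=\varphi_t^*\lambda_t$. Then $\partial_t=\ell u$, and on $\mathcal B$
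\[
u_\nu dx^\nu/c^2=-\ell\,dt+\mu_t .
\]
The exterior derivative of this form on $\mathcal B$ is $dt\wedge(d\ell+\dot\mu_t)+d\mu_t$. Contract it with $\partial_t$ and use $u^\alpha(\nabla_\alpha u_\nu-\nabla_\nu u_\alpha)=a_\nu$. The result is
\begin{equation}\label{eq:local}
d\ell+\dot\mu_t=b_t ,
\end{equation}
where $b_t$ is the restriction of $\ell a_\nu dx^\nu/c^2$ to the slice. Under Eq.~\eqref{eq:plumb} we have $b_t=0$. Integration in time then gives Eq.~\eqref{eq:weber}, and $d\mu_t=\omega$ for all $t$.

Put $\Theta_t=\theta_t\circ\varphi_t$. This angle is smooth away from $x$ and $y$, and $\dot\Theta_t=2\pi\dot N_t$ is single valued. In a complex coordinate $\zeta$ centred on $x$, the function $F=M_t\circ\varphi_t$ is smooth in $(t,\zeta)$, vanishes at $\zeta=0$, and has an invertible derivative there. So $|F|$ is comparable to $|\zeta|$, and $\dot F=O(|\zeta|)$. Since $\Theta_t=\operatorname{Im}\ln F$,
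\begin{equation}\label{eq:sing}
\dot\Theta_t=O(1),\qquad d\Theta_t=O(|\zeta|^{-1}),\qquad d\dot\Theta_t=O(|\zeta|^{-1}),
\end{equation}
uniformly on bounded time intervals. The same holds at $y$, with $1/F$ in place of $F$. Thus the integrals below converge, and we may differentiate under them.

For a smooth one-form $\eta$, define
\[
I_t[\eta]=\frac1{2\pi}\int_{S^2}d\Theta_t\wedge\eta .
\]
A change of variables gives $\Psi_t=I_t[\mu_t]$. The angle $\Theta_t$ increases by $2\pi$ on a small anticlockwise circle about $x$, and by $-2\pi$ on one about $y$. For a smooth function $h$, apply Stokes' theorem to $d\Theta_t\wedge dh=-d(h\,d\Theta_t)$ outside these circles, and let them shrink. This gives
\begin{equation}\label{eq:residue}
I_t[dh]=h(x)-h(y).
\end{equation}
Apply Stokes' theorem in the same way to $\dot\Theta_t\mu_t$. The circles contribute nothing in the limit, because $\dot\Theta_t$ is bounded. Hence
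\begin{equation}\label{eq:psidot}
\dot\Psi_t=I_t[\dot\mu_t]+\frac1{2\pi}\int d\dot\Theta_t\wedge\mu_t
=I_t[\dot\mu_t]-\int\dot N_t\,d\mu_t .
\end{equation}
Now apply $I_t$ to Eq.~\eqref{eq:local}, and use Eqs.~\eqref{eq:residue} and~\eqref{eq:psidot}:
\begin{equation}\label{eq:rate}
\ell(y)-\ell(x)=\int\dot N_t\,d\mu_t+\dot\Psi_t-I_t[b_t] .
\end{equation}
With $b_t=0$ and $d\mu_t=\omega$, integration in time gives Eq.~\eqref{eq:main}.

It remains to bound $\Psi_t$. The Cauchy--Riemann equations give $d\theta_t=*dG$, where $*$ is the Hodge star and
\[
G(n)=\ln|M_t(n)|=\ln|n-\varphi_t(x)|-\ln|n-\varphi_t(y)|+\text{const}.
\]
The distances here are chords of the unit sphere. At angular distance $\gamma$ from its singular point, each logarithm has a gradient of size $\frac12\cot(\gamma/2)$. The integral of this over the sphere is $\pi\int_0^\pi(1+\cos\gamma)\,d\gamma=\pi^2$. Hence $|\Psi_t|\le 2\pi^2L/2\pi=\pi L$. If a smooth one-form $\eta$ is divergence-free, that is $d{*\eta}=0$, then
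\[
\int *dG\wedge\eta=-\int dG\wedge*\eta=\int G\,d{*\eta}=0 .
\]
The logarithmic singularities leave no boundary terms. This proves Theorem~\ref{thm:identity}.

\emph{Tangential forces.} Equation~\eqref{eq:rate} was derived without Eq.~\eqref{eq:plumb}, so it holds for any smooth family of clocks covering the surface. Wind or friction contributes the term $-I_t[b_t]$ and makes the vorticity $d\mu_t$ depend on time.

\emph{Coasts.} Let the sea occupy a fixed connected region of the map with smooth shorelines, let the flow preserve this region, and let $x$ and $y$ be interior buoys. Take $G$ to be harmonic with the same two singularities and zero normal derivative at the shores. Then $*dG$ has zero period around each shore, so it defines an angle $\theta_t$ that is constant along each shore. Equations~\eqref{eq:sing} and~\eqref{eq:residue} still hold, while Stokes' theorem in Eq.~\eqref{eq:psidot} picks up boundary terms. In Eq.~\eqref{eq:main} the integrals now run over the sea, and the right side gains $-\sum_jN_T^{(j)}\Gamma_j$. Here $N_T^{(j)}$ is the value of $N_T$ on shore $j$, and $\Gamma_j$ is the conserved integral of $\lambda_t$ along that shore, oriented as a boundary of the sea.

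\section{\label{app:bounds}Bounds on the Disagreement}

\emph{Part (a).} Since $\int\omega=0$, we may subtract from $N_T$ the midpoint of its range. Then $|\int N_T\,\omega|\le\frac12w_T\int|\omega|=\sigma w_T$, and Theorem~\ref{thm:identity} gives Eq.~\eqref{eq:twist}.

\emph{Part (b).} We first bound the speed of winding. Represent the point with colatitude $\vartheta$ and longitude $\phi$ by the unit spinor
\[
\xi=\bigl(e^{-i\phi/2}\cos\tfrac\vartheta2,\ e^{i\phi/2}\sin\tfrac\vartheta2\bigr),
\]
which is defined up to a phase. For a moving point, fix the phase by $\xi^\dagger\dot\xi=0$. For two points $p$ and $q$, put $[p,q]=\xi_1(p)\xi_2(q)-\xi_2(p)\xi_1(q)$. Rotations act by $SU(2)$ and preserve this bracket. We may take
\[
M_t(n)=[n,\varphi_t(x)]\,/\,[n,\varphi_t(y)],
\]
in which the phase chosen for $n$ cancels.

At a given instant, rotate the sphere so that $p$ and $q$ lie on the equator, at separation $\gamma=\phi_q-\phi_p\in(0,\pi]$. The displayed spinors then satisfy $\xi^\dagger\dot\xi=-\frac i2\dot\phi\cos\vartheta=0$ at that instant. Their bracket is
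\[
[p,q]=\sin\frac{\vartheta_q-\vartheta_p}2\cos\frac{\phi_q-\phi_p}2
+i\sin\frac{\vartheta_q+\vartheta_p}2\sin\frac{\phi_q-\phi_p}2 ,
\]
and therefore
\begin{equation}\label{eq:bracket}
\Bigl|\frac d{dt}\arg[p,q]\Bigr|
=\tfrac12\,|\dot\vartheta_q-\dot\vartheta_p|\cot\frac\gamma2
\le\frac{|\dot\vartheta_q-\dot\vartheta_p|}{\gamma}.
\end{equation}
The unit normal to the equator is parallel along it. So if both points move with $V_t$, then $|\dot\vartheta_q-\dot\vartheta_p|\le K\gamma$. Each of the two brackets in $M_t$ thus turns at a rate of at most $K$, and
\begin{equation}\label{eq:crude}
|N_T(z)|\le KT/\pi\qquad\text{for all } z\neq x,y .
\end{equation}

Let $Q$ be the rotation in the hypothesis, and let $A$ be the set of points at distance at least $4\delta$ from both $x$ and $y$. Since $4\delta<\pi/2$, the set $A$ is nonempty and connected. Apply $Q^{-1}$ to the final positions, which changes no bracket. Then slide each point $Q^{-1}\varphi_T(z)$ back to $z$ along the shortest arc, at constant speed and in unit time.

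For $z\in A$, the sliding point stays at least $2\delta$ from the sliding points of $x$ and $y$, and all speeds are at most $\delta$. By Eq.~\eqref{eq:bracket}, the slide changes the longitude of $z$ by an amount $\beta(z)$ with $|\beta|\le2$. This amount is continuous in $z$.

After the slide every point is back at its start, and the spinors of $x$ and $y$ have changed only by phases. Hence $2\pi N_T+\beta$ is constant modulo $2\pi$ on $A$. It is continuous and $A$ is connected, so it is constant. Thus $N_T$ varies by at most $2/\pi$ on $A$.

Let $N_*$ be the midpoint of the range of $N_T$ on $A$. Then $|N_T-N_*|\le1/\pi$ on $A$. On the two excluded caps, Eq.~\eqref{eq:crude} gives $|N_T-N_*|\le2KT/\pi$. Write $m(r)$ for the largest integral of $|\omega|$ over a cap of radius $r$. Theorem~\ref{thm:identity} now gives
\begin{equation}\label{eq:caps}
D_T\le2\pi L+\frac{2\sigma}\pi+\frac4\pi\,KT\,m(4\delta).
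\end{equation}
Since $m(r)\le\pi r^2f$, Eq.~\eqref{eq:excursion} follows.

\emph{Part (c).} In case (i), $\sigma=0$ and part (a) gives $D_T\le2\pi L$. Case (ii) follows from Eq.~\eqref{eq:stretch}.

In case (iii), suppose that $D_{T_k}/T_k\ge\epsilon>0$ along a sequence $T_k\to\infty$. By the Arzel\`a--Ascoli theorem we may assume that $\varphi_{T_k}$ converges uniformly. Given $\delta<\pi/8$, choose $j$ so that $\varphi_{T_k}\circ\varphi_{T_j}^{-1}$ is within $\delta$ of the identity for all $k\ge j$. Apply Eq.~\eqref{eq:caps} with $T_j$ as the initial time.

The vorticity at time $T_j$ is $\omega$ transported by $\varphi_{T_j}$, so $\sigma$ is unchanged. The inverse maps are equicontinuous, so the absolute vorticity in a cap of radius $4\delta$ is at most some $m_*(\delta)$, independent of $j$, which tends to zero with $\delta$. The earlier disagreement $D_{T_j}$ is a fixed number. Hence $\limsup_kD_{T_k}/T_k\le4Km_*(\delta)/\pi$, which is less than $\epsilon$ for small $\delta$. This is a contradiction.

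A related argument for $C^0$-rigid pseudo-rotations of the disk is due to Joly and Bechara Senior; see the account in Ref.~\onlinecite{blp}.

\section{\label{app:example}Seas That Attain the Bounds}

We use a standard family of exact solutions of the relativistic Euler equations,\cite{abram} describing an ocean of negligible mass in the Schwarzschild field of a core. Set $G=c=1$, and put $B=1-2M/r$ and $\varrho=r\sin\vartheta/\sqrt B$. Take
\[
u=\frac{\partial_t+\Omega\,\partial_\phi}{\sqrt{B(1-\Omega^2\varrho^2)}},
\]
where $\Omega$ is a small, positive, nondecreasing, smooth function of $\varrho^2$. The acceleration is $a_\nu=-\partial_\nu H$, with
\[
H=-\tfrac12\ln B+\int_0^\varrho\frac{\Omega^2\varrho'\,d\varrho'}{1-\Omega^2\varrho'^2}-\text{const}.
\]
So a fluid of constant density $\rho$ and pressure $p=\rho(e^H-1)$ solves Euler's equation. The continuity equation holds by symmetry. For small $\Omega$ the free surface $H=0$ is close to a sphere $r=r_0$, and $p>0$ below it. We use $(\vartheta,\phi)$ as the map.

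On the surface, $\lambda=u_\phi\,d\phi$ with $u_\phi=\sqrt B\,\Omega\varrho^2/\sqrt{1-\Omega^2\varrho^2}$. Both $\varrho$ and $B$ increase from either pole to the equator, so $u_\phi$ does too. Thus $\sigma=2\pi u_\phi^{\rm eq}$. Let $x$ be the north pole and $y$ a buoy on the equator. Since $\mu_t=u_\phi(d\phi+t\,d\Omega)$, Eq.~\eqref{eq:local} gives
\begin{equation}\label{eq:zonal}
\tau_T(x)-\tau_T(y)=T\int_{\rm pole}^{\rm eq}u_\phi\,d\Omega .
\end{equation}
This grows linearly unless $\Omega$ is constant on the surface, while $\Lambda_T=O(T)$. That proves the last sentence of Theorem~\ref{thm:bounds}(c).

Next use a stereographic coordinate $\zeta$ that rotates with $y$, with $x$ at $0$ and $y$ at $1$. The longitude is $\arg[\zeta/(\zeta-1)]$. Up to uniformly bounded errors, $N_T(z)$ equals $(\Omega(z)-\Omega^{\rm eq})T/2\pi$ in the northern hemisphere and zero in the southern one. So $w_T=T\Delta\Omega/2\pi+O(1)$, where $\Delta\Omega=\Omega^{\rm eq}-\Omega^{\rm pole}$, and
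\[
\lim_{T\to\infty}\frac{|\tau_T(y)-\tau_T(x)|}{\sigma w_T}
=\frac{\int u_\phi\,d\Omega}{u_\phi^{\rm eq}\,\Delta\Omega}.
\]
Take $\Omega=\Omega_0+\varepsilon\chi(\varrho)$, where $\chi$ rises from $0$ to $1$ on a short interval just below the equatorial value of $\varrho$ for $\varepsilon=0$. Let $\varepsilon\to0$, and then shrink the interval. The ratio tends to $1$, so the coefficient in part (a) is sharp.

Finally take $\Omega=\Omega_0-\varepsilon\chi(\varrho^2/r_0^2\delta^2)$, where now $\chi$ falls smoothly from $1$ to $0$ on $[0,1]$ and $0<\varepsilon<\Omega_0/2$. Every buoy stays within an angle $O(\delta)$ of rigid rotation. On the map rotating at $\Omega_0$, the bound $K$ is of order $\varepsilon$ and $f$ is of order $\Omega_0r_0^2$. Equation~\eqref{eq:zonal} gives a drift rate of order $\Omega_0r_0^2\,\varepsilon\delta^2$. This is the order claimed in part (b).

\section{\label{app:steady}Steady Seas}

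If $\varphi_P$ is the identity, Eq.~\eqref{eq:weber} gives $d\tau_P=0$. Every clock then logs the same time in each period, and $D_T$ is bounded.

Conversely, suppose that the clocks share a mean rate. We may assume that $V$ is not identically zero. In the coordinates $(t,n)$,
\[
u_\nu dx^\nu/c^2=-E\,dt+\lambda,\qquad E=\ell+\lambda(V).
\]
By Eq.~\eqref{eq:plumb}, the contraction of $\partial_t+V$ with the exterior derivative of this form vanishes. That is,
\begin{equation}\label{eq:bernoulli}
dE=-\omega(V,\cdot\,).
\end{equation}
So $E$ is constant along streamlines, and $dE\ne0$ on a dense subset of the open set $O=\{V\ne0\}$. By Sard's theorem, the regular level curves of $E$ are dense in $O$. They are compact, and $V\ne0$ on them, so their components are closed streamlines.

\emph{Step 1: the streamlines near a closed streamline are closed and have the same least period.} Take a short segment transverse to the given streamline, with parameter $s$. By the Jordan curve theorem, a closed streamline on the sphere meets such a segment at most once. The first-return map therefore fixes a dense set of points, and so it is the identity. We obtain a smooth family of closed streamlines, with least periods $P(s)$ and circulations $\Gamma(s)=\oint\lambda$.

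Stokes' theorem and Eq.~\eqref{eq:bernoulli} give $\Gamma'=PE'$. The mean rate on streamline $s$ is $\bar\ell=E-\Gamma/P$, and so
\[
\bar\ell\,'=\Gamma P'/P^2 .
\]
The left side vanishes by hypothesis. Since $E'\ne0$ on a dense set, $\Gamma$ cannot vanish on an interval. Hence $P'=0$.

\emph{Step 2: one period serves for the whole sphere.} Fix a closed streamline, with least period $P$. Let $U$ be the union of all closed streamlines with this least period. By Step 1 it is open. Let $q$ be a boundary point of $U$, so that $\varphi_P(q)=q$ by continuity. If $V(q)\neq0$, then $q$ lies on a closed streamline, and Step 1 would put $q$ in $U$. So $V(q)=0$.

Take streamlines $q_k(t)$ in $U$ with $q_k(0)\to q$. They converge to $q$ uniformly over a period. In a chart at $q$, the functions $e_k=\dot q_k/\max|\dot q_k|$ are $P$-periodic, have mean zero and maximum norm one, and solve $\dot e_k=DV(q_k)\,e_k$. A subsequence converges uniformly to a nonzero $P$-periodic solution of $\dot e=DV(q)\,e$ with mean zero. Its Fourier series shows that $DV(q)$ has a nonzero imaginary eigenvalue. Being a real $2\times2$ matrix, $DV(q)$ is then invertible, so $q$ is an isolated zero of $V$.

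The boundary of $U$ is thus compact and discrete, hence finite. Its complement in $S^2$ is connected, and $U$ is both open and closed in that complement. So $U$ is dense, and $\varphi_P$ is the identity. This proves Theorem~\ref{thm:steady}.

The hypothesis on $\omega$ cannot simply be dropped. By Theorem~\ref{thm:bounds}(c), the clocks on a sea with $\omega=0$ share a mean rate whatever its streamlines do.

\end{document}
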